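# Pairs of quadrics by the classical circle method: a short proof of the theorem of Li, Rydin Myerson and Vishe

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the asymptotic formula for integer points on a smooth intersection of two quadrics in $s\ge 9$ variables, saving any power $\Delta<(s-8)/4$. This contains the theorem of Li, Rydin Myerson and Vishe, including its conditional case. The proof uses one Weyl differencing, Poisson summation, and the fact that a non-zero algebraic integer has norm at least 1 in absolute value. An independent last section gives a short proof of their two-dimensional delta symbol.

## 1. Introduction

Let $F=(F_1,F_2)$ be a pair of integral quadratic forms in $s$ variables. Assume that the projective variety $F_1=F_2=0$ is non-singular of codimension 2, so that $\nabla F_1$ and $\nabla F_2$ are independent at every non-zero complex zero of $F$. For $w\in C_c^\infty(\mathbb R^s)$ put
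$$\mathcal N(P)=\sum_{x\in\mathbb Z^s,\ F(x)=0}w(x/P).$$
Write $e(t)=e^{2\pi it}$, and let $\sum_a^*$ denote a sum over $a\in(\mathbb Z/q\mathbb Z)^2$ with $\gcd(a,q)=1$. Define
$$G(q,a)=q^{-s}\sum_{b\bmod q}e\Big(\frac{a\cdot F(b)}q\Big),\qquad I(\beta)=\int_{\mathbb R^s}w(x)e(\beta\cdot F(x))\,dx,$$
$$\mathfrak S=\sum_{q\ge1}{\sum_a}^*G(q,a),\qquad \mathfrak I=\int_{\mathbb R^2}I(\beta)\,d\beta .$$
The expected formula is
$$\mathcal N(P)=\mathfrak S\mathfrak IP^{s-4}+O(P^{s-4-\Delta}).\tag{1}$$

### Known results

Birch [2] obtained an asymptotic formula for $s\ge14$, and Cook [3] treated diagonal pairs with $s\ge9$. Munshi [10] proved (1) for $s\ge11$ with $\Delta<1/32$. Heath-Brown and Pierce [6] reached $s\ge10$ for pairs that split into two blocks of at least five variables.

Li, Rydin Myerson and Vishe [9, Theorem 1.1] proved (1) in the following cases:

- even $s\ge10$, with any $\Delta<1/6$;
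- odd $s\ge11$, with any $\Delta<1/15$;
- $s=9$, with any $\Delta<1/15$, assuming the generalized Lindelöf hypothesis.

Their proof uses a two-dimensional delta symbol [9, Theorem 1.2], a double Kloosterman refinement, bounds for complete exponential sums at four kinds of primes, and dimension growth estimates.

Recently Kim and Yeon [7] proved an unconditional asymptotic formula for smooth complete intersections of $R$ quadrics in at least $4R+1$ variables, stated with an unspecified power saving. For $R=2$ this gives $s\ge9$. They use bounds for Siegel theta series, Margulis inequalities on the space of symplectic lattices, and sublevel estimates for polynomial maps into exterior powers.

### What is new

**Theorem A.** *Let $s\ge9$. Then $\mathfrak S$ and $\mathfrak I$ converge absolutely, and (1) holds for every $\Delta<(s-8)/4$. The implied constant depends on $F$, $w$ and $\Delta$.*

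Since $(s-8)/4\ge1/4$, this contains all three cases of [9, Theorem 1.1], unconditionally and with larger exponents. The range $s\ge9$ is already in [7]. The contribution here is the elementary proof, given in full in §§2–4, together with the exponent. Unlike the method of [7], it is specific to pairs of forms.

The idea is as follows. Each eigenvalue $\theta$ of the pencil generates a number field. The Weyl sum at $\alpha\in\mathbb R^2$ can be large only if some $\alpha_1+\alpha_2\theta$ is close, in all embeddings at once, to a fraction $v/u\in\mathbb Q(\theta)$ with small denominator. Distinct fractions are far apart, so such $\alpha$ are rare. They are rare enough that we can integrate the absolute value of the sum over the minor arcs.

Approximation by fractions from a number field goes back to Siegel [13]. Deducing a measure bound from a gap principle is the repulsion idea of Bentkus and Götze [1] and Rydin Myerson [12]; here it is applied to the fractions rather than to the values of the sum. As in [7], the distribution of a lattice height controls both the minor arcs and the tails of $\mathfrak S$ and $\mathfrak I$.

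Theorem A needs no delta symbol. Since [9, Theorem 1.2] has other uses, we also give a short proof of it in §5, with the same kernels.

### Conventions

We take $P\ge4$ and write $|\cdot|$ for the Euclidean norm. The number $\varepsilon>0$ is arbitrarily small and $N$ is arbitrarily large. Both may change from line to line. Implied constants may depend on $F,w,\varepsilon,N$, but never on $\alpha$ or $P$.

We use a standard consequence of comparing volumes. In a real normed space of dimension $k$, a ball of radius $R$ contains at most $(1+2R/\rho)^k$ points at mutual distance at least $\rho$. Hence it is covered by that many balls of radius $\rho$.

## 2. Approximating $\alpha_1+\alpha_2\theta$

Fix an algebraic number $\theta\in\mathbb C$ of degree $d$. Implied constants in this section may depend on $\theta$. Let $K=\mathbb Q(\theta)$, with ring of integers $\mathcal O$, and let $\sigma$ run over the $d$ embeddings $u\mapsto u^\sigma$ of $K$ into $\mathbb C$. Then
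$$\prod_\sigma|u^\sigma|\ge1\qquad(0\ne u\in\mathcal O).\tag{2}$$

For $\alpha\in\mathbb R^2$ put $L_\sigma(\alpha)=\alpha_1+\alpha_2\theta^\sigma$ and
$$\|(u,v)\|_\alpha=\max_\sigma\max\big(|u^\sigma|,\ P^2|L_\sigma(\alpha)u^\sigma-v^\sigma|\big).$$
This is a norm on the $2d$-dimensional real space $(K\otimes\mathbb R)^2$, in which $\mathcal O^2$ is a lattice. Define
$$H(\alpha)=H_\theta(\alpha)=\min\Big(\frac P2,\ \min_{0\ne z\in\mathcal O^2}\|z\|_\alpha\Big).$$
Conjugate numbers $\theta$ give the same function. By (2), a non-zero $(u,v)\in\mathcal O^2$ has norm at least $1$, and norm at least $P^2$ if $u=0$. So $H(\alpha)\ge1$, and if $H(\alpha)<P/2$ then $H(\alpha)=\|(u,v)\|_\alpha$ for some $(u,v)\in\mathcal O^2$ with $u\neq0$.

**Lemma 1 (spacing).** *Let $(u,v),(u',v')\in\mathcal O^2$ satisfy $\|(u,v)\|_\alpha\le P/2$ and $\|(u',v')\|_{\alpha'}\le P/2$. If $|(uu')^\sigma L_\sigma(\alpha-\alpha')|<1/2$ for all $\sigma$, then $uv'=u'v$.*

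*Proof.* In each embedding, omitting $\sigma$ from the notation,
$$uv'-u'v=u'\big(L(\alpha)u-v\big)-u\big(L(\alpha')u'-v'\big)-uu'L(\alpha-\alpha').$$
The right side has absolute value less than $\frac14+\frac14+\frac12=1$. Now apply (2). ∎

**Lemma 2 (counting).** *We have*
$$\sum_{z\in\mathcal O^2}\big(1+\|z\|_\alpha/P\big)^{-2d-1}\ll\big(P/H(\alpha)\big)^d .$$

*Proof.* By Lemma 1 with $\alpha'=\alpha$, the lattice points of norm at most $P/2$ lie on one $K$-line, and hence in a real subspace of dimension $d$. They are at mutual distance at least $H=H(\alpha)$, so there are $O((P/H)^d)$ of them. Taking differences, the same bound holds for the lattice points in any ball of radius $P/4$. A ball of radius $2^lP$ is covered by $O(2^{2dl})$ such balls. Summing over $l\ge0$ gives the result. ∎

**Lemma 3 (measure).** *Fix a subspace $V\subseteq\mathbb R^2$ of dimension $k$, of one of the following two kinds:*

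- *$V=\mathbb R\gamma$, where $\gamma\in\mathbb Q^2$ and $\gamma_1+\gamma_2\theta\ne0$;*
- *$V=\mathbb R^2$, provided that $d\ge2$.*

*Then, uniformly for $X\ge1$ and for unit balls $B$ in translates of $V$,*
$$\operatorname{vol}_k\{\alpha\in B:H(\alpha)\le X\}\ll_V(\log P)^d\,(X/P)^{2k}.$$

*Proof.* We may assume $X<P/2$. For each $\alpha$ in the set there is then $(u,v)\in\mathcal O^2$ with $u\ne0$ and $\|(u,v)\|_\alpha\le X$. By (2) we have $X^{1-d}\le|u^\sigma|\le X$ for all $\sigma$.

Moreover, $|u^\sigma|\ge1/X$ for at least $k$ embeddings. This is clear for $k=1$. If it failed for $k=2$, the product in (2) would be less than $X\cdot X^{-(d-1)}\le1$.

For a tuple $(U_\sigma)$ of integral powers of 2, let $E$ be the set of $\alpha\in B$ which have such a pair $(u,v)$ with $U_\sigma/2<|u^\sigma|\le U_\sigma$ for all $\sigma$. Only $O((\log P)^d)$ of these sets are non-empty. It suffices to show that each has volume $O((X/P)^{2k})$.

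Fix a non-empty $E$ and put
$$\nu(\beta)=X\max_\sigma U_\sigma|L_\sigma(\beta)|\qquad(\beta\in V).$$
By hypothesis, no $k$ of the forms $L_\sigma$ have a common non-zero zero in $V$. Also $XU_\sigma\ge1$ for at least $k$ embeddings. So $\nu$ is a norm on $V$, and $\nu(\beta)\gg|\beta|$.

Suppose that $\alpha,\alpha'\in E$ and $\nu(\alpha-\alpha')<1/2$. Lemma 1 shows that the corresponding fractions $v/u$ and $v'/u'$ are equal. Both $L_\sigma(\alpha)$ and $L_\sigma(\alpha')$ then lie within $2X/(P^2U_\sigma)$ of $(v/u)^\sigma$. Thus, for $\alpha,\alpha'\in E$,
$$\nu(\alpha-\alpha')<1/2\quad\Longrightarrow\quad\nu(\alpha-\alpha')\le4X^2/P^2.\tag{3}$$

Choose a maximal set of points of $E$ at mutual $\nu$-distance at least $1/2$, and let $n$ be their number. Let $\mu$ be the volume of the unit ball of $\nu$. The open $\nu$-balls of radius $1/4$ about these points are disjoint and lie within Euclidean distance $O(1)$ of $B$. Hence $n\mu\ll1$. By maximality and (3), the $\nu$-balls of radius $4X^2/P^2$ about the same points cover $E$. Therefore
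$$\operatorname{vol}_kE\le n\mu\,(4X^2/P^2)^k\ll(X/P)^{2k}.\qquad∎$$

## 3. The Weyl sum

Write $F_i(x)=\frac12x^TM_ix$ with $M_i$ a symmetric integer matrix, and put $M_\alpha=\alpha_1M_1+\alpha_2M_2$.

The binary form $\det M_\alpha$ is non-zero and has no repeated factor. We recall the proof of this classical fact [11]. If it failed, then $t^2$ would divide $\det(M+tM')$ for some basis $M,M'$ of the complex pencil. We claim that some $x\ne0$ would then satisfy $Mx=0$ and $x^TM'x=0$. This is clear if $\dim\ker M\ge2$. If $\ker M=\mathbb Cx$, then $\operatorname{adj}M$ is a non-zero multiple of $xx^T$. So the coefficient $\operatorname{tr}(M'\operatorname{adj}M)$ of $t$ is a non-zero multiple of $x^TM'x$, and the claim follows. But such an $x$ is a singular point of $F_1=F_2=0$.

Adding an integer multiple of $F_2$ to $F_1$ changes none of $\mathcal N(P),\mathfrak S,\mathfrak I$. So we may assume $\det M_1\ne0$. Then $A=M_1^{-1}M_2$ has distinct eigenvalues $\theta_1,\dots,\theta_s$. Put
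$$H_j=H_{\theta_j}(\alpha),\qquad Z=Z(\alpha)=\min_{i\ne j}H_iH_j,\qquad S(\alpha)=\sum_{x\in\mathbb Z^s}w(x/P)\,e(\alpha\cdot F(x)).$$

**Proposition 4.**

(i) *$S(\alpha)\ll P^sZ(\alpha)^{-s/4}$.*

(ii) *For $z\ge1$, the set of $\alpha\in[0,1]^2$ with $Z(\alpha)\le z$ has measure $O(z^2P^{-4+\varepsilon})$.*

(iii) *If $Z(\alpha)<P/2$, there are $q\in\mathbb N$ and $a\in\mathbb Z^2$ with $\gcd(a,q)=1$, $q\ll Z(\alpha)$ and $|q\alpha-a|\ll Z(\alpha)/P^2$.*

*Proof of (i).* We have
$$|S(\alpha)|^2=\sum_{h\in\mathbb Z^s}e(\alpha\cdot F(h))\sum_{x\in\mathbb Z^s}w\Big(\frac{x+h}P\Big)\overline{w\Big(\frac xP\Big)}\,e(x\cdot M_\alpha h).$$
The inner sum vanishes unless $|h|\ll P$. Applying Poisson summation to it gives
$$|S(\alpha)|^2\ll P^s\sum_{h,m\in\mathbb Z^s}\big(1+|h|/P+P|M_\alpha h-m|\big)^{-3s}.\tag{4}$$

Number the eigenvalues so that $\theta_1,\dots,\theta_r$ represent the conjugacy classes over $\mathbb Q$, and let $d_1,\dots,d_r$ be their degrees. The characteristic polynomial of $A$ is squarefree, so there is a $\mathbb Q$-linear isomorphism
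$$(\iota_1,\dots,\iota_r):\mathbb Q^s\to\mathbb Q(\theta_1)\oplus\dots\oplus\mathbb Q(\theta_r)\quad\text{with}\quad\iota_j(Ax)=\theta_j\iota_j(x).$$
After multiplying it by a positive integer, we may assume that
$$u_j=\iota_j(h),\qquad v_j=\iota_j(M_1^{-1}m)$$
are algebraic integers for all $h,m\in\mathbb Z^s$.

For an embedding $\sigma$ of $\mathbb Q(\theta_j)$, the number $L_\sigma(\alpha)u_j^\sigma-v_j^\sigma$ is the value at $M_\alpha h-m$ of the fixed linear form $\sigma\circ\iota_j\circ M_1^{-1}$, extended to $\mathbb R^s$. Hence
$$\|(u_j,v_j)\|_\alpha/P\ll|h|/P+P|M_\alpha h-m|.$$
The map $(h,m)\mapsto(u_j,v_j)_{j\le r}$ is injective, and $\sum_{j\le r}(2d_j+1)\le3s$. So the sum in (4) is at most a constant times the product of the sums in Lemma 2 for $\theta_1,\dots,\theta_r$. This gives
$$|S(\alpha)|^2\ll P^s\prod_{j\le r}(P/H_j)^{d_j}=\frac{P^{2s}}{H_1\cdots H_s}.$$
Finally, $(H_1\cdots H_s)^2=(H_1H_2)(H_2H_3)\cdots(H_sH_1)\ge Z^s$.

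*Proof of (ii).* Divide the values of each $H_j$ into $O(\log P)$ dyadic ranges. It then suffices to show, for $i\ne j$ and $1\le X\le Y$, that
$$\operatorname{vol}_2\{\alpha\in[0,1]^2:H_i\le X,\ H_j\le Y\}\ll X^2Y^2P^{-4+\varepsilon}.$$
If $\theta_i$ is irrational, this follows from Lemma 3 for $\theta_i$ with $V=\mathbb R^2$, since $X^4\le X^2Y^2$.

If $\theta_i$ is rational, write $\alpha=t(1,0)+t'(-\theta_i,1)$, where $t,t'\ll1$. Then $H_i$ depends only on $t$. Lemma 3 for $\theta_i$ with $\gamma=(1,0)$ confines $t$ to a set of measure $O(X^2P^{-2+\varepsilon})$. For each $t$, Lemma 3 for $\theta_j$ with $\gamma=(-\theta_i,1)$ confines $t'$ to a set of measure $O(Y^2P^{-2+\varepsilon})$. Fubini's theorem gives the claim.

*Proof of (iii).* Let $Z=H_iH_j$ with $i\ne j$. Both factors are less than $P/2$. In the notation of §2 with $\theta=\theta_i$, take $(u,v)\in\mathcal O^2$ with $u\ne0$ and $\|(u,v)\|_\alpha=H_i$. Let $\eta$ run over a fixed $\mathbb Q$-basis of $K$ chosen so that $\eta,\eta\theta\in\mathcal O$. The integer vectors
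$$b_\eta=\big(\operatorname{Tr}(\eta u),\operatorname{Tr}(\eta\theta u)\big)=\sum_\sigma\eta^\sigma u^\sigma\,(1,\theta^\sigma)$$
satisfy
$$|b_\eta|\ll H_i,\qquad b_\eta\cdot\alpha=\operatorname{Tr}(\eta v)+O(H_i/P^2).$$
The matrix $(\eta^\sigma u^\sigma)_{\eta,\sigma}$ is invertible, so the complex span of the $b_\eta$ contains $(1,\theta_i)$.

Do the same for $\theta_j$. Since $(1,\theta_i)$ and $(1,\theta_j)$ are independent, there are independent vectors $b$ from the first family and $b'$ from the second. Put $q=|\det(b,b')|\ll H_iH_j$. The numbers $b\cdot\alpha$ and $b'\cdot\alpha$ are within $O(H_i/P^2)$ and $O(H_j/P^2)$ of integers. By Cramer's rule, $q\alpha=a+O(H_iH_j/P^2)$ for some $a\in\mathbb Z^2$. Now divide by $\gcd(a,q)$. ∎

## 4. Proof of Theorem A

Put $\kappa=(s-8)/4>0$. Identify $\mathbb T=\mathbb R^2/\mathbb Z^2$ with $[0,1)^2$, so that $\mathcal N(P)=\int_{\mathbb T}S(\alpha)\,d\alpha$.

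Let $\mathcal D$ be the set of triples $(q,a,\beta)$ with $q\in\mathbb N$, $a\in(\mathbb Z/q\mathbb Z)^2$, $\gcd(a,q)=1$ and $\beta\in\mathbb R^2$. Integration over $\mathcal D$ means summation over $q,a$ and integration over $\beta$. For $R\ge1$, let $\mathcal D(R)$ be the subset where $q\le R$ and $q|\beta|\le R$. It has measure $O(R^3)$.

Suppose that $1\le R\le P/2$. The map
$$\mathcal D(R)\to\mathbb T,\qquad(q,a,\beta)\mapsto a/q+\beta/P^2,$$
is injective, because distinct fractions $a/q$ and $a'/q'$ are at least $1/(qq')$ apart, while $R/(qP^2)+R/(q'P^2)\le1/(2qq')$. Call its image $\mathfrak M(R)$.

**Minor arcs.** By Proposition 4(iii), $Z(\alpha)\gg R$ outside $\mathfrak M(R)$. Summing (i) and (ii) over dyadic ranges of $Z$ gives
$$\int_{\mathbb T\setminus\mathfrak M(R)}|S(\alpha)|\,d\alpha\ll\sum_{z=2^l\gg R}P^sz^{-s/4}\cdot z^2P^{-4+\varepsilon}\ll P^{s-4+\varepsilon}R^{-\kappa}.\tag{5}$$

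**Major arcs.** Poisson summation in residue classes modulo $q$ gives
$$S\Big(\frac aq+\frac\beta{P^2}\Big)=\frac{P^s}{q^s}\sum_{m\in\mathbb Z^s}\ \sum_{b\bmod q}e\Big(\frac{a\cdot F(b)+m\cdot b}q\Big)\int w(x)\,e\Big(\beta\cdot F(x)-\frac{Pm\cdot x}q\Big)dx.$$
The derivatives of order $N$ of $w(x)e(\beta\cdot F(x))$ are $O((1+|\beta|)^N)$, and $q(1+|\beta|)\le2R$ on $\mathcal D(R)$. For $m\ne0$, integration by parts therefore bounds the integral by $O((R/(P|m|))^N)$. So on $\mathcal D(R)$,
$$S(a/q+\beta/P^2)=P^s\big(G(q,a)I(\beta)+O((R/P)^N)\big).\tag{6}$$

**The singular series and integral.** The function $GI$ on $\mathcal D$ does not depend on $P$. Given $R\ge1$, we may therefore take $P=4R^2$ and combine (5) with (6) on $\mathcal D(2R)$:
$$\int_{\mathcal D(2R)\setminus\mathcal D(R)}|GI|\le P^{4-s}\int_{\mathbb T\setminus\mathfrak M(R)}|S|+O(R^{3-N})\ll R^{-\kappa+\varepsilon}.$$
Summing this over $R,2R,4R,\dots$ yields
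$$\int_{\mathcal D\setminus\mathcal D(R)}|GI|\ll R^{-\kappa+\varepsilon}\qquad(R\ge1).\tag{7}$$
Thus $GI$ is integrable on $\mathcal D$. The term $q=1$ shows that $\mathfrak I$ converges absolutely. So does $\mathfrak S$, since it does not depend on $w$ and we may apply (7) to a weight with $I(0)\ne0$. Hence $\int_{\mathcal D}GI=\mathfrak S\mathfrak I$.

**Conclusion.** For any $P\ge4$, take $R=\frac12P^{1-\varepsilon}$. By (5), (6) and (7),
$$\mathcal N(P)=P^{s-4}\int_{\mathcal D(R)}GI+O(P^{s-4+\varepsilon}R^{-\kappa})=\mathfrak S\mathfrak IP^{s-4}+O(P^{s-4+\varepsilon}R^{-\kappa}).$$
Since $\varepsilon$ is arbitrarily small, Theorem A follows. ∎

## 5. The two-dimensional delta symbol

This section is independent of §§2–4 and has its own notation.

Fix a smooth function $\omega\ge0$ supported in $[\frac12,1]$ with $\int\omega=1$. Fix also a smooth radial function $W$ on $\mathbb R^2$, supported in $|x|\le\frac12$, with $W(0)=1$. In the notation of [9], $W(x)=\omega_0(|x|)$. Implied constants may depend on $\omega$ and $W$.

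Write $(x_1,x_2)^\perp=(x_2,-x_1)$ and $\Lambda(a,q)=\mathbb Za+q\mathbb Z^2$, and put
$$c=\Big(\int_{\mathbb R^2}\omega(|x|)\,dx\Big)^{-1},\qquad h(y,z)=\sum_{j\ge1}\frac1{yj}\Big(\omega(yj)-\omega\Big(\frac{|z|}{yj}\Big)\Big).$$
For $Q\ge1$ and $\gcd(a,q)=1$, define smooth compactly supported functions on $\mathbb R^2$ by
$$f_{1,q}(x)=-\frac{2c}QW\Big(\frac x{Q^{3/2}}\Big)\sum_{j\ge1}\frac1{(jq)^2}\,\omega\Big(\frac{|x|}{jqQ^{1/2}}\Big),$$
$$f_{2,r,k,q}(x)=\frac c{Q^3}W\Big(\frac x{Q^{3/2}}\Big)h\Big(\frac{kq}Q,\frac{r\cdot x}{Q^2}\Big),$$
$$f_{\Lambda(a,q)}=f_{1,q}+\sum_{r\in\Lambda(a,q)}\omega\Big(\frac{|r|}{Q^{1/2}}\Big)f_{2,r,k,q},\qquad\text{where }k=\frac{\gcd(r)}{\gcd(r,q)}.$$
Only vectors with $\frac12Q^{1/2}\le|r|\le Q^{1/2}$ occur, and we consider no others. Since $q$ is the index of $\Lambda(a,q)$ in $\mathbb Z^2$, the last function depends on $(a,q)$ only through that lattice.

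Let $p_\bullet(\xi)=\int f_\bullet(x)e(-\xi\cdot x)\,dx$. These are exactly the kernels of [9]. For $n\in\mathbb Z^2$, let $\delta_n$ be $1$ if $n=0$ and $0$ otherwise.

**Theorem B** ([9, Theorem 1.2]).

(a) *For $n\in\mathbb Z^2$,*
$$\delta_n=\sum_{q\le Q}{\sum_a}^*\int_{\mathbb R^2}p_{\Lambda(a,q)}(\xi)\,e\big((a/q+\xi)\cdot n\big)\,d\xi+O(Q^{-N}).$$
*The terms involving $p_{2,r,k,q}$ may also be summed first over $r=dkr_0$ with $d,k\in\mathbb N$ and $r_0$ primitive, then over $q\le Q/k$ with $d\mid q$ and $\gcd(q/d,k)=1$, and then over $a$ with $q\mid d\,r_0\cdot a^\perp$.*

(b) *We have*
$$p_{1,q}(\xi)\ll\frac{Q\,(1+|\xi|qQ^{1/2})^{-N}}{q\,(1+|\xi|Q^{3/2})},\qquad p_{2,r,k,q}(\xi)\ll\big(1+|\xi|kqQ^{1/2}+|\xi\cdot r^\perp|Q\big)^{-N}.$$

(c) *Let $\delta>0$. If $q<Q^{1/2-\delta}$ and $|\xi|<q^{-1}Q^{-1-\delta}$, then $p_{\Lambda(a,q)}(\xi)=1+O_\delta(Q^{-N})$.*

The identity (8) below is from [9], and (9) is the divisor switch of Duke, Friedlander and Iwaniec [4]. Leung and Pandey [8, §4] give a short derivation of their combination, without additive characters or kernels. The main simplification here concerns (c). In [9] it is proved by evaluating the kernels with the geometry of numbers; we deduce it directly from (a) and (b).

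*Proof of (a).* By Fourier inversion, the integral in (a) equals $f_{\Lambda(a,q)}(n)e(a\cdot n/q)$. So (a) holds with no error term when $|n|>\frac12Q^{3/2}$. Assume now that $|n|\le\frac12Q^{3/2}$. We have
$$\delta_n=\frac cQ\sum_{r\in\mathbb Z^2}\omega\Big(\frac{|r|}{Q^{1/2}}\Big)1_{n\in\mathbb Zr^\perp}-\frac{2c}Q\sum_{m\ge1}\omega\Big(\frac{|n|}{mQ^{1/2}}\Big)1_{m\mid n}+O(Q^{-N}).\tag{8}$$
For $n\ne0$ the two sums cancel, because $n\in\mathbb Zr^\perp$ exactly when $r^\perp=\pm n/m$ for some positive $m\mid n$. For $n=0$ the second sum vanishes, and (8) follows from Poisson summation.

Fix $r$ and put $g=\gcd(r)\le Q^{1/2}$ and $t=r\cdot n/g^2$. For $g\mid m$, let $\Gamma_m=\mathbb Zr^\perp+m\mathbb Z^2$. This lattice has index $mg$, and it contains $n$ exactly when $g\mid n$ and $(m/g)\mid t$. Then
$$1_{n\in\mathbb Zr^\perp}=\frac gQ\sum_{m\ge1,\ g\mid m}\Big(\omega\Big(\frac mQ\Big)-\omega\Big(\frac{|r\cdot n|}{mQ}\Big)\Big)1_{n\in\Gamma_m}+O(Q^{-N}).\tag{9}$$
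Indeed, all the indicators vanish unless $g\mid n$. If $g\mid n$ and $t\ne0$, the sum cancels on exchanging the divisor $m/g$ of $|t|$ with its complementary divisor. If $g\mid n$ and $t=0$, Poisson summation shows that the right side is $1+O(Q^{-N})$.

By the support of $\omega$, only $m\le Q$ contribute to (8) and (9). For the same reason, $f_{2,r,k,q}=0$ when $kq>Q$. Orthogonality of characters gives
$$1_{m\mid n}=\frac1{m^2}\sum_{q\mid m}{\sum_a}^*e\Big(\frac{a\cdot n}q\Big),\qquad1_{n\in\Gamma_m}=\frac1{mg}\sum_{q\mid m}{\sum_a}^*1_{q\mid a\cdot r^\perp}\,e\Big(\frac{a\cdot n}q\Big).$$
The condition $q\mid a\cdot r^\perp$ defines a lattice of vectors $r$ which has index $q$ and contains $\Lambda(a,q)$. It therefore says that $r\in\Lambda(a,q)$.

Insert these formulas, writing $m=jq$ in (8) and $m=j\operatorname{lcm}(g,q)=jkq$ in (9). Then multiply by $W(n/Q^{3/2})$, which leaves $\delta_n$ unchanged. The result is
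$$\delta_n=\sum_{q\le Q}{\sum_a}^*f_{\Lambda(a,q)}(n)\,e(a\cdot n/q)+O(Q^{-N}),\tag{10}$$
which is (a). For the second order of summation, put $d=\gcd(r,q)$.

*Proof of (b).* Put $\tau=qQ^{1/2}|\xi|$. Rescaling each term of $f_{1,q}$ gives
$$p_{1,q}(\xi)=-2c\sum_{j\le Q/q}\int W(jqx/Q)\,\omega(|x|)\,e(-jqQ^{1/2}\xi\cdot x)\,dx.$$
By integration by parts this is
$$\ll\sum_{j\le Q/q}(1+j\tau)^{-N-2}\ll(1+\tau)^{-N}\min(Q/q,1/\tau),$$
which is the first bound.

For the second bound we may assume $y=kq/Q\le1$. We first separate the variables in $h$ (compare [5, Lemma 5]). Let $\psi(t)=\omega(1/t)/t$, a smooth function supported in $[1,2]$. Put $\lambda=\int\psi=\int\omega(t)\,dt/t$ and
$$\phi(u)=\lambda-\sum_{j\ge1}j^{-1}\omega(|u|/j).$$
The function $\phi$ is smooth. For $u\ne0$, Poisson summation gives $\phi(u)=-\sum_{l\ne0}\widehat\psi(lu)$, so $\phi$ is a Schwartz function. Also $\sum_jj^{-1}\omega(jy)=\lambda+O(y)$, since this is a Riemann sum. Hence
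$$h(y,z)=y^{-1}\phi(z/y)+\eta(y),\qquad\eta(y)\ll1.$$

Put $\rho=|r|/Q^{1/2}\in[\frac12,1]$ and $\zeta=Q^{3/2}(\xi\cdot r,\ \xi\cdot r^\perp)/|r|$. Taking coordinates along $r$ and $r^\perp$ and rescaling, we get
$$p_{2,r,k,q}(\xi)=c\int W(yx_1,x_2)\,\phi(\rho x_1)\,e(-y\zeta_1x_1-\zeta_2x_2)\,dx+c\,\eta(y)\widehat W(\zeta).$$
The functions $W(yx_1,x_2)\phi(\rho x_1)$ have Schwartz seminorms bounded uniformly in $y$ and $\rho$. So both terms are $O((1+y|\zeta|+|\zeta_2|)^{-N})$. This is the second bound, since $y|\zeta|=|\xi|kqQ^{1/2}$ and $|\zeta_2|\ge|\xi\cdot r^\perp|Q$.

*Proof of (c).* Multiply (10) by $e(-\alpha\cdot n)$ and sum over $n\in\mathbb Z^2$. Only $O(Q^3)$ of the error terms are non-zero. Poisson summation gives, for every $\alpha\in\mathbb R^2$,
$$1=\sum_{q'\le Q}\ \sum_{\substack{a'\in\mathbb Z^2\\ \gcd(a',q')=1}}p_{\Lambda(a',q')}(\alpha-a'/q')+O(Q^{-N}).\tag{11}$$
By (b), the term indexed by $(a',q')$ is $O\big(Q\,(1+Q^{1/2}|q'\alpha-a'|)^{-N-3}\big)$.

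Take $\alpha=a/q+\xi$ with $q$ and $\xi$ as in (c). We may assume $Q^\delta\ge2$, since otherwise (c) follows from (b). Every fraction $a'/q'\ne a/q$ in (11) satisfies
$$|q'\alpha-a'|\ge\frac1q-Q|\xi|\ge\frac1{2q}\ge\frac12Q^{\delta-1/2}.$$
These fractions therefore contribute $O(Q^{2-\delta N})$ in total. The only remaining term is $p_{\Lambda(a,q)}(\xi)$. Since $N$ is arbitrary, (c) follows. ∎
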